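\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\ft}{\tilde{f}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{An elementary proof of Ax-Schanuel for Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
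We give a short proof of the Ax-Schanuel theorem of Mok, Pila and Tsimerman, with and without derivatives, using classical function theory and Lie theory.
\end{abstract}

\maketitle

\centerline{CONTENTS}
\smallskip
\begin{itemize}
\item[1.] Introduction
\end{itemize}
\smallskip
\centerline{I. Basic Ax-Schanuel}
\smallskip
\begin{itemize}
\item[2.] Preliminaries
\item[3.] An algebraicity result
\item[4.] Monodromy
\item[5.] Proof of Theorem 1.1
\end{itemize}
\smallskip
\centerline{II. Ax-Schanuel with derivatives}
\smallskip
\begin{itemize}
\item[6.] Jet spaces
\item[7.] Proof of Theorem 1.2
\item[] References
\end{itemize}

\section{Introduction}

Let $X=\Gamma\backslash\Omega$ be a connected pure Shimura variety of dimension $n$. Thus $\Omega$ is the bounded symmetric domain attached to a semisimple $\Q$-group $G$, the group $\Gamma\subset G(\Q)$ is arithmetic, and $X$ is quasi-projective by Baily-Borel \cite{BB}. Write $q:\Omega\to X$ for the uniformization, $D\subset\Omega\times X$ for its graph, and $\Oh$ for the compact dual of $\Omega$. The \emph{algebraic subvarieties} of $\Omega\times X$ are the analytic irreducible components of its intersections with closed algebraic subsets of $\Oh\times X$. All dimensions are complex.

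We give a new proof of the following theorem of Mok-Pila-Tsimerman \cite[Theorem 1.1]{MPT}, the analogue for $q$ of Ax's theorem on the exponential \cite{Ax71}.

\begin{thm}\label{main}
Suppose that $W$ is an algebraic subvariety of $\Omega\times X$, and that an irreducible component $U$ of $W\cap D$ satisfies
\[
\dim W<\dim U+\dim X.
\]
Then some proper weakly special subvariety of $X$ contains the projection of $U$.
\end{thm}

The proof in \cite{MPT} is a triple induction involving Hilbert schemes. It uses the o-minimal definability of $q$ on a fundamental set \cite{KUY}, the definable Chow theorem \cite{PS}, point counting \cite{PW}, the volume bounds of Hwang-To \cite{HT}, and the Andr\'e-Deligne monodromy theorem \cite{Andre}.

The closest earlier work, and the simplest proof known to us, is that of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}; see also Chiu \cite{Chiu} and Bakker-Tsimerman \cite{BT}. It replaces the counting by a theorem on flat principal bundles with sparse differential Galois group. Two substantial inputs are needed to apply that theorem to $X$. First, the flat $G$-bundle on $X$ and its map to $\Oh$ must be algebraic. This is obtained from definability and definable Chow \cite{Scanlon,BT}, or from regular connections \cite{Deligne} and Schmid's nilpotent orbit theorem \cite{Schmid}, or from the theory of automorphic bundles \cite{MilneAut}. Second, one needs Andr\'e-Deligne, which rests on the theorem of the fixed part for variations of Hodge structure.

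Our simplification is to do without these inputs, by exploiting the boundedness of $\Omega$. The proof has three steps.
\begin{enumerate}
\item A Wronskian matrix $\Phi$ built from $q^{-1}$ satisfies a linear equation $d\Phi=\Phi A$. The branches of $q^{-1}$ are uniformly bounded, so the inequalities of Cauchy and Harnack show that $A$ is rational (\S3).
\item The Schwarz lemma and the maximum principle give the statement about monodromy that we need (\S4).
\item A tangent space calculation then shows that the Zariski closure of $U$ is transverse to $D$ at a general point of $U$, unless the projection of $U$ lies in a proper weakly special subvariety (\S5).
\end{enumerate}
Besides the Baily-Borel theorem, which is needed to state the result, we use only textbook facts. There is no o-minimality, no asymptotic Hodge theory, no description of the cusps and no induction. Since we work with matrices, we also need no principal $G$-bundle and no differential Galois theory.

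Several of the ideas are not ours. The central one in step (3), that the image of the connection form on a Zariski closure is a constant Lie algebra, is taken from \cite{BCFN} and goes back to Ax \cite{Ax72}; see also \cite[\S4]{Kowalski}. Step (2) is a direct proof of a case of Andr\'e-Deligne. It adapts Griffiths' plurisubharmonicity argument for a compact base \cite{Griffiths} and ends with Andr\'e's argument for normality \cite{Andre}. Related uses of the Schwarz lemma and of plurisubharmonic functions appear in Filip \cite[Appendix A]{Filip} and Chan-Mok \cite{CM}. The Wronskian in step (1) is modelled on the classical uniformizing equations \cite{Yoshida}. That such equations are algebraic is known \cite{Scanlon,MPT}, but we have not seen the proof given here.

The same argument gives the version with derivatives, \cite[Theorem 9.1]{MPT}. Fix $k\ge2$ and $r\ge n$. For a complex manifold $Y$, let $JY$ be the space of $k$-jets of germs $(\C^r,0)\to Y$, and let $J^{\rm nd}Y$ consist of the jets of submersions. Let $G_\Omega$ be the image of $G(\C)$ in ${\rm Aut}(\Oh)$. (In the corresponding part of \cite{MPT} the action is faithful, and this group is denoted $G$.)

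\begin{thm}\label{jets}
Assume that $q$ is unramified. Suppose that $W$ is an algebraic subvariety of $J^{\rm nd}\Omega\times J^{\rm nd}X$, and that an irreducible component $U$ of $W\cap J^{\rm nd}D$ satisfies
\[
\dim W<\dim U+\dim G_\Omega.
\]
Then some proper weakly special subvariety of $X$ contains the projection of $U$.
\end{thm}

\bigbreak
\centerline{I. Basic Ax-Schanuel}

\section{Preliminaries}

The facts recalled in \S2.1 can be found in \cite{MilneIntro,Moonen}, and those in \S2.2 in \cite{Satake}.

\subsection{Shimura varieties}\label{shim}

In Theorem \ref{main} the Zariski closure $U^{\rm Zar}\subset\Oh\times X$ has dimension at most $\dim W$. So it suffices to prove that
\begin{equation}\label{goal}
\dim U^{\rm Zar}\ge\dim U+n
\end{equation}
for every irreducible analytic $U\subset D$ whose projection lies in no proper weakly special subvariety. Passing to a subgroup of finite index in $\Gamma$ replaces $X$ by a finite cover, and does not affect this statement. We may therefore assume that $G$ is connected and adjoint, that no $\Q$-simple factor of $G$ is compact over $\R$, and that $\Gamma\subset G(\R)^+$ is torsion free. Then $X$ is smooth and $q$ is a covering map. The same reduction applies to Theorem \ref{jets}.

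A point $z\in\Omega$ gives a Cartan decomposition ${\rm Lie}\,G(\R)=\fk_z\oplus\fp_z$. We identify $\fp_z$ with $T_z\Omega$ and write $I$ for its complex structure. The geodesics through $z$ of the Bergman metric are the curves $\exp(s\xi)z$ with $\xi\in\fp_z$. The point $z$ also gives a homomorphism $\theta_z:S^1\to G(\R)$, trivial in the compact factors, such that $\Ad\theta_z(w)$ acts on $\fp_z$ as multiplication by the complex number $w$. We have $\theta_{gz}=g\theta_zg^{-1}$ for $g\in G(\R)^+$.

Weakly special subvarieties are closed and algebraic. We need only two kinds.
\begin{enumerate}
\item[(a)] Let $L_z$ be the smallest $\Q$-subgroup of $G$ containing $\theta_z(S^1)$. If $L_z\ne G$, then $L_z(\R)^+z$ is a closed complex submanifold of $\Omega$ whose image is a proper special subvariety of $X$. Only countably many submanifolds arise in this way.
\item[(b)] Suppose that $G=G_1\times G_2$ over $\Q$ with $G_2\neq1$, and write $\Omega=\Omega_1\times\Omega_2$ accordingly. Then $q(\Omega_1\times\{z_2\})$ is a proper weakly special subvariety for every $z_2\in\Omega_2$. We allow $G_1=1$.
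\end{enumerate}

\subsection{Coordinates}\label{coords}

We use the Harish-Chandra realization $\Omega\subset\C^n\subset\Oh$, with coordinates $z_1,\dots,z_n$. Here $\Omega$ is bounded in $\C^n$, and $\C^n$ is Zariski open in $\Oh$. The group $G(\C)$ is transitive on $\Oh$, and its Lie algebra $\fg$ acts on $\C^n$ by polynomial vector fields of degree at most $2$.

The anticanonical bundle of the flag variety $\Oh$ is very ample. Write a basis of its sections as $p_i(z)\,\partial/\partial z_1\wedge\dots\wedge\partial/\partial z_n$, where $1\le i\le N$, and let $p$ be the column vector of the polynomials $p_i$. We embed $\Oh$ in $\PP^{N-1}$ by these sections. As $G(\C)$ acts on the sections, there is an algebraic representation $\rho:G(\C)\to\GL_N(\C)$ with
\begin{equation}\label{cocycle}
p(gz)=j(g,z)\,\rho(g)\,p(z),
\end{equation}
where $j(g,z)$ is the Jacobian determinant of $g$ at $z$. Since $G$ is semisimple, $\det\rho=1$. We also write $\rho$ for the induced representation of $\fg$.

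\subsection{Liouville's theorem}

Let $\Delta$ be the unit disc, $\Delta^*=\Delta-\{0\}$, and $\Hh$ the upper half-plane.

\begin{lemma}\label{liouville}
Let $u$ be a continuous plurisubharmonic function on a smooth connected quasi-projective variety $V$. Suppose that $u(c(t))=o(\log|t|^{-1})$ as $t\to0$ for every holomorphic $c:\Delta^*\to V$. Then $u$ is constant. In particular, bounded holomorphic functions on $V$ are constant.
\end{lemma}

\begin{proof}
Any two points of $V$ lie on an irreducible curve. Normalizing it, we may assume that $V$ is a curve. Near a puncture, apply the maximum principle to $u+\epsilon\log|t|$ and let $\epsilon\downarrow0$. This shows that $u$ is bounded above there. Hence $u$ extends to a subharmonic function on the compact curve, and is constant.
\end{proof}

\section{An algebraicity result}

Fix $o\in\Omega$. Choose an affine neighbourhood $X^\circ$ of $q(o)$ with regular functions $x_1,\dots,x_n$ whose differentials are everywhere independent, and put $\Omega^\circ=q^{-1}(X^\circ)$. The vector fields $\partial_j=\partial/\partial x_j$ lift to $\Gamma$-invariant vector fields on $\Omega^\circ$, and the Jacobian
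\[
\kappa=\det(\partial_jz_i)
\]
has no zeros there. Let $R$ be the $\C$-algebra of functions on $\Omega^\circ$ generated by $1/\kappa$, the $z_i$, and all their derivatives $\partial^\alpha z_i$. It is stable under the $\partial_j$.

\begin{lemma}\label{rational}
Every $\Gamma$-invariant $f\in R$ descends to a regular function on $X^\circ$.
\end{lemma}

\begin{proof}
Regard $f$ as a holomorphic function on $X^\circ$, and take any normal projective compactification of $X^\circ$. Outside an algebraic set of codimension at least $2$, each boundary point is the centre of a chart $(t,s)\in\Delta\times\Delta^{n-1}$ in which $X^\circ$ is given by $t\ne0$. It is enough to show that $f$ is meromorphic near the centre of each such chart. For then $f$ is meromorphic on the compactification by Levi's extension theorem, hence rational by Chow's theorem, and it has no poles on $X^\circ$.

Put $t=e^{2\pi i\tau}$ and lift the resulting map $\Hh\times\Delta^{n-1}\to X^\circ$ to $\Omega^\circ$. The elements of $R$ become functions of $(\tau,s)$. Call such a function \emph{moderate} if, for some $m$, it is $O(|t|^{-m})$ on
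\[
\Sigma=\{0\le\re\tau\le1,\ \im\tau\ge1,\ \max_l|s_l|\le1/2\}.
\]
We show that the generators of $R$ are moderate. Then some $t^mf$ is bounded near the centre of the chart, and so extends holomorphically, as required.

The $z_i$ are bounded on all of $\Hh\times\Delta^{n-1}$. By Cauchy's inequalities, each of their derivatives with respect to $\tau$ and $s$ is bounded on $\Sigma$. The $\partial_j$ are algebraic and $\partial/\partial\tau=2\pi it\,\partial/\partial t$. So $\partial^\alpha$ is a differential operator in $\tau$ and $s$ whose coefficients are meromorphic in $(t,s)$, with poles only along $t=0$. Hence $\partial^\alpha z_i$ is moderate.

Finally $1/\kappa=\kappa_x/\kappa_z$, where $\kappa_x$ and $\kappa_z$ are the Jacobians of $x$ and $z$ with respect to $(\tau,s)$. The numerator is moderate because the $x_j$ are regular on $X^\circ$. The denominator has no zeros, and Cauchy's inequalities give $|\kappa_z|<C$ for $\im\tau>1/2$ and $\max_l|s_l|\le1/2$. Thus, for each such $s$,
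\[
h(\tau,s)=\log\big(C/|\kappa_z(\tau,s)|\big)
\]
is a positive harmonic function on the half-plane $\im\tau>1/2$. Harnack's inequality gives $h(\tau,s)\le C'\,h(i,s)\im\tau$ on $\Sigma$, with $C'$ absolute, and $h(i,s)$ is bounded by compactness. As $2\pi\im\tau=\log|t|^{-1}$, this says that $1/\kappa_z$ is moderate.
\end{proof}

\begin{prop}\label{wronskian}
After shrinking $X^\circ$ around $q(o)$, there is a holomorphic map $\Phi:\Omega^\circ\to\GL_N(\C)$ such that
\begin{enumerate}
\item[(i)] $\Phi(\gamma z)=\rho(\gamma)\Phi(z)$ for $\gamma\in\Gamma$;
\item[(ii)] the first column of $\Phi(z)$ represents the point $z\in\PP^{N-1}$;
\item[(iii)] $A=\Phi^{-1}d\Phi$ descends to a matrix of regular $1$-forms on $X^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\phi=p/\kappa\in R^N$. The chain rule gives $\kappa(\gamma z)=j(\gamma,z)\kappa(z)$, so $\phi(\gamma z)=\rho(\gamma)\phi(z)$ by \eqref{cocycle}. Every $\partial^\alpha\phi$ transforms in the same way. Since $\det\rho=1$, the determinant of any $N$ of these vectors is $\Gamma$-invariant, and so is regular on $X^\circ$ by Lemma \ref{rational}.

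The components of $\phi$ are linearly independent as germs at $o$. By Taylor's formula, the vectors $\partial^\alpha\phi(o)$ therefore span $\C^N$. As $\phi(o)\ne0$, we can choose a matrix
\[
\Phi=(\phi,\partial^{\alpha_2}\phi,\dots,\partial^{\alpha_N}\phi)
\]
which is invertible at $o$. Remove the zeros of $\det\Phi$ from $X^\circ$. Then (i) and (ii) hold. By Cramer's rule, each entry of $\Phi^{-1}\partial_j\Phi$ is one of the above determinants divided by $\det\Phi$, which gives (iii).
\end{proof}

\section{Monodromy}

In this section $f:V\to X$ is a morphism from a smooth connected quasi-projective variety. Lift it to a map $\ft:\Vt\to\Omega$ on the universal cover, and let $\Lambda\subset\Gamma$ be the corresponding image of $\pi_1(V)$.

\begin{lemma}\label{fixed}
Let $E$ be a real algebraic representation of $G$. The space $E^\Lambda$ of $\Lambda$-fixed vectors is stable under $\theta_z(S^1)$ for every $z\in\ft(\Vt)$.
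\end{lemma}

\begin{proof}
By the unitary trick, $E$ has Euclidean norms $|\cdot|_z$ for which $\fp_z$ acts by symmetric operators and $|ge|_{gz}=|e|_z$ for $g\in G(\R)^+$. Let $0\ne e\in E^\Lambda$ and put $F(z)=|e|_z^2$. Given $\xi\in\fp_z$, decompose $e=\sum e_\lambda$ into eigenvectors of $\xi$. Then
\[
F(\exp(s\xi)z)=\sum_\lambda\exp(-2\lambda s)\,|e_\lambda|_z^2.
\]
It follows that $\log F$ is Lipschitz and convex along geodesics, and that ${\rm Hess}\,F(\xi,\xi)=4|\xi e|_z^2$. On a K\"ahler manifold, the Levi form of a function in the direction $\xi$ is a positive multiple of ${\rm Hess}(\xi,\xi)+{\rm Hess}(I\xi,I\xi)$. So $\log F$ is plurisubharmonic.

As $e$ is fixed by $\Lambda$, the function $\log F\circ\ft$ descends to a plurisubharmonic function $u$ on $V$. If $c:\Delta^*\to V$ is holomorphic, then $\tau\mapsto c(e^{2\pi i\tau})$ lifts to $\Vt$. The resulting map $\Hh\to\Omega$ is Lipschitz for the invariant metrics, by the Schwarz lemma. For $0\le\re\tau\le1$ and $\im\tau\to\infty$, the hyperbolic distance from $i$ to $\tau$ is $O(\log\im\tau)$. Hence $u(c(t))=O(\log\log|t|^{-1})$, and $u$ is constant by Lemma \ref{liouville}.

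Now let $z=\ft(v)$, and let $\xi\in\fp_z$ lie in the image of $d\ft_v$. The Levi form of the constant function $F\circ\ft$ vanishes, so $\xi e=(I\xi)e=0$. For $w\in S^1$, the derivative of $z\mapsto\theta_z(w)e$ in the direction $\xi$ is
\[
\xi\theta_z(w)e-\theta_z(w)\xi e=\theta_z(w)\big(\Ad(\theta_z(w)^{-1})\xi-\xi\big)e.
\]
This is zero, because $\Ad(\theta_z(w)^{-1})\xi$ is a real combination of $\xi$ and $I\xi$. Thus $\theta_z(w)e$ is independent of $z\in\ft(\Vt)$. For $\gamma\in\Lambda$ we conclude that $\gamma\theta_z(w)e=\theta_{\gamma z}(w)\gamma e=\theta_z(w)e$.
\end{proof}

\begin{prop}\label{dense}
If $f(V)$ lies in no proper weakly special subvariety of $X$, then $\Lambda$ is Zariski dense in $G$.
\end{prop}

\begin{proof}
Let $G_1$ be the Zariski closure of $\Lambda$, a $\Q$-subgroup of $G$. By Chevalley's theorem it is the stabilizer of a line $\Q e$ in a rational representation of $G$. Let $E$ be the tensor square of this representation. As $\Gamma$ preserves a lattice, $\Lambda$ acts on $e$ by signs, so $e\otimes e\in E^\Lambda$. Hence $G_1$ is exactly the subgroup of $G$ fixing $E^\Lambda$ pointwise.

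By hypothesis, each of the countably many submanifolds in \S\ref{shim}(a) pulls back to a proper analytic subset of $\Vt$. By Baire's theorem there is $z\in\ft(\Vt)$ with $L_z=G$. The stabilizer of the subspace $E^\Lambda$ is a $\Q$-group, and it contains $\theta_z(S^1)$ by Lemma \ref{fixed}. So it is $G$, and $G_1$ is the kernel of the action of $G$ on $E^\Lambda$.

Thus $G_1$ is normal, and $G=G_1\times G_2$ because $G$ is adjoint. The $\Omega_2$-component of $\ft$ descends to a bounded holomorphic map on $V$, which is constant by Lemma \ref{liouville}. By \S\ref{shim}(b) we must have $G_2=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $X^\circ$, $\Phi$ and $A$ be as in Proposition \ref{wronskian}. Let $T$ be a smooth quasi-projective variety with a morphism to $X^\circ$; for Theorem \ref{main} we need only $T=X^\circ$. On $T\times\GL_N(\C)$, with $M$ denoting the matrix coordinate, consider the matrix of regular $1$-forms
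\[
\omega=(dM-MA)M^{-1}.
\]
If $z$ is a local lift to $\Omega^\circ$ of the projection to $X^\circ$, then $d\Phi=\Phi A$ gives
\begin{equation}\label{gauge}
\omega=dg\,g^{-1},\qquad\text{where } g=M\Phi(z)^{-1}.
\end{equation}
The next proposition is the step that follows \cite{BCFN}.

\begin{prop}\label{tangent}
Let $B$ be a connected complex manifold, and let $b:B\to T$ and $\zeta:B\to\Omega^\circ$ be holomorphic maps inducing the same map to $X^\circ$. Suppose that $q(\zeta(B))$ lies in no proper weakly special subvariety. Let $V$ be the Zariski closure of the image of
\[
\iota=(b,\Phi\circ\zeta):B\to T\times\GL_N(\C).
\]
Then $\omega(T_vV)\supset\rho(\fg)$ for all $v$ in a smooth dense Zariski open subset $V'\subset V$.
\end{prop}

\begin{proof}
By the identity theorem $V$ is irreducible, and shrinking $B$ changes neither $V$ nor the hypothesis. Let $V'$ be the set of smooth points of $V$ at which $\omega|_{T_vV}$ has maximal rank. Shrink $B$ to a ball with $\iota(B)\subset V'$, and lift $\iota$ to a map $\tilde\iota$ into the universal cover $\Vt'$. Lift the projection $f:V'\to X^\circ$ to $\ft:\Vt'\to\Omega^\circ$ so that $\ft\circ\tilde\iota=\zeta$. Then $g=M\Phi(\ft)^{-1}$ is defined on all of $\Vt'$, and $g\circ\tilde\iota=1$.

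By \eqref{gauge} the map $g$ has constant rank. So it sends a neighbourhood of a point of $\tilde\iota(B)$ submersively onto a submanifold $S\subset\GL_N(\C)$ through $1$. Shrink $B$ so that $\tilde\iota(B)$ lies in this neighbourhood, and put $\fh=T_1S$. Since $g\circ\tilde\iota=1$, we have
\[
\omega(T_vV)=\fh
\]
for every $v\in\iota(B)$. The inclusion $\omega(T_vV)\subset\fh$ is a Zariski closed condition on $v\in V'$, and $\iota(B)$ is Zariski dense. As the rank is constant, the displayed equality holds for every $v\in V'$.

It remains to show that $\fh\supset\rho(\fg)$. On $V'$ the form $d\omega$ also takes values in $\fh$, and $d\omega(\eta,\eta')=[\omega(\eta),\omega(\eta')]$ by \eqref{gauge}. Hence $\fh$ is a Lie algebra. Let $H\subset\GL_N(\C)$ be the corresponding connected Lie subgroup, which need not be closed. Since $dg\,g^{-1}$ takes values in $\fh$ and $g$ takes the value $1$, we have $g(\Vt')\subset H$. A deck transformation with monodromy $\gamma\in\Lambda$ changes $g$ into $g\rho(\gamma)^{-1}$. Therefore $\rho(\Lambda)\subset H$.

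Let $\fn$ be the normalizer of $\fh$ in $\mathfrak{gl}_N(\C)$. The condition $(\Ad(a)-1)\fn\subset\fh$ is Zariski closed in $a$, and it holds on $H$ because $[\fh,\fn]\subset\fh$. By Proposition \ref{dense} applied to $V'$, it holds on $\rho(G(\C))$. Differentiating gives $[\rho(\fg),\fn]\subset\fh$. As $\fh\subset\fn$, this shows first that $\rho(\fg)\subset\fn$. Since $\fg$ is semisimple, it then shows that $\rho(\fg)=[\rho(\fg),\rho(\fg)]\subset\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal}. Put $Z=U^{\rm Zar}$. Take a smooth point $(o,q(o))$ of $U$ and apply Proposition \ref{wronskian} at $o$. Let $B$ be a small ball around this point in $U$, with projections $\zeta:B\to\Omega^\circ$ and $b:B\to X^\circ$. As $U$ is irreducible, $B$ is Zariski dense in $Z$ and Proposition \ref{tangent} applies with $T=X^\circ$.

Let $e_1$ be the first basis vector of $\C^N$, and consider the morphism
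\[
\mu:X^\circ\times\GL_N(\C)\to\PP^{N-1}\times X,\qquad\mu(x,M)=([Me_1],x).
\]
By Proposition \ref{wronskian}(ii), $\mu\circ\iota$ is the inclusion of $B$, so $\mu(V)\subset Z$. Choose $y=(z,q(z))\in B$ such that $Z$ is smooth at $y$ and $\iota(y)\in V'$. These conditions exclude only a proper analytic subset of $B$.

Near $\iota(y)$ use the coordinates $(z',g)$ given by $(x,M)=(q(z'),g\Phi(z'))$. In these coordinates
\[
\iota(y)=(z,1),\qquad\omega=dg\,g^{-1},\qquad\mu(z',g)=(gz',q(z')).
\]
Let $\xi\in\fg$, and let $\xi_z\in T_z\Oh$ be the value of the corresponding vector field. By Proposition \ref{tangent}, $T_{\iota(y)}V$ contains a vector of the form $(\eta,\rho(\xi))$. Its image under $d\mu$ is
\[
(\xi_z,0)+(\eta,dq(\eta))\in T_yZ,
\]
and the second summand is tangent to $D$. The $\xi_z$ fill out $T_z\Oh$, since $G(\C)$ is transitive. Hence
\[
T_yZ\to T_y(\Oh\times X)/T_yD\cong T_z\Oh
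\]
is surjective. Its kernel contains $T_yB$, so $\dim Z\ge\dim U+n$.
\end{proof}

\bigbreak
\centerline{II. Ax-Schanuel with derivatives}

\section{Jet spaces}

If $Y$ is a smooth quasi-projective variety then so is $JY$, and an algebraic group acting on $Y$ acts on $JY$. The map $Jq:J\Omega\to JX$ is a local biholomorphism with graph $JD$. For $\xi\in\fg$ and $a\in J\Omega$, let $\xi_a$ be the value at $a$ of the vector field that $\xi$ induces on $J\Omega$. The two lemmas below replace Proposition \ref{wronskian}(ii) and the transitivity of $G(\C)$.

\begin{lemma}\label{sigma}
There is a morphism $\sigma:JX^\circ\to J\PP^{N-1}$ such that $a=\Phi(z)\,\sigma(Jq(a))$ for every jet $a\in J\Omega^\circ$ based at $z$.
\end{lemma}

\begin{proof}
Let $a$ be the jet of a germ $c$. The germ $\Phi(z)^{-1}c$ in $\PP^{N-1}$ is represented by the first column of $\Psi=\Phi(z)^{-1}(\Phi\circ c)$. This matrix satisfies
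\[
d\Psi=\Psi\cdot(q\circ c)^*A,\qquad\Psi(0)=1.
\]
Since $A$ is regular, repeated differentiation expresses the Taylor coefficients of $\Psi$ up to order $k$ as regular functions of the $k$-jet $Jq(a)$ of $q\circ c$.
\end{proof}

\begin{lemma}\label{free}
If $a\in J^{\rm nd}\Omega$, then $\{\xi_a:\xi\in\fg\}$ has dimension $\dim G_\Omega$.
\end{lemma}

\begin{proof}
Let $a$ be the jet of a submersion $c$. In the coordinates of \S\ref{coords}, $\xi_a$ is the $k$-jet of $\xi\circ c$. If it vanishes, then so does the $k$-jet of the vector field $\xi$ at $c(0)$. This field is polynomial of degree at most $2\le k$, so it is zero. Thus $\xi_a=0$ exactly when $\xi$ acts trivially on $\Oh$.
\end{proof}

\section{Proof of Theorem \ref{jets}}

\begin{proof}
Suppose that the projection of $U$ lies in no proper weakly special subvariety, and let $Z$ be the Zariski closure of $U$ in $J\Oh\times JX$. Take a smooth point of $U$, lying over $o\in\Omega$, and apply Proposition \ref{wronskian} at $o$. Let $B$ be a small ball around this point in $U$. Apply Proposition \ref{tangent} with $T=JX^\circ$ and with $b$ and $\zeta$ the natural projections. Define
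\[
\mu:JX^\circ\times\GL_N(\C)\to J\PP^{N-1}\times JX,\qquad\mu(x,M)=(M\sigma(x),x).
\]
By Lemma \ref{sigma}, $\mu\circ\iota$ is the inclusion of $B$, so $\mu(V)\subset Z$.

Choose $y=(a,Jq(a))\in B$ such that $Z$ is smooth at $y$ and $\iota(y)\in V'$. Near $\iota(y)$ use the coordinates $(a',g)$ given by $(x,M)=(Jq(a'),g\Phi(z'))$, where $z'$ is the base point of $a'$. Then $\omega=dg\,g^{-1}$ and $\mu(a',g)=(ga',Jq(a'))$. As in \S\ref{proofmain}, for every $\xi\in\fg$ the space $T_yZ$ contains a vector congruent to $(\xi_a,0)$ modulo $T_y(JD)$. By Lemma \ref{free}, the map
\[
T_yZ\to T_y(J\Oh\times JX)/T_y(JD)\cong T_a(J\Oh)
\]
has rank at least $\dim G_\Omega$. Its kernel contains $T_yB$. Hence
\[
\dim W\ge\dim Z\ge\dim U+\dim G_\Omega,
\]
contrary to the hypothesis.
\end{proof}

\end{document}
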